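\documentclass[10pt]{article}
\usepackage{latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rf}[1]{\mbox{(\ref{#1})}}
\newcommand{\pf}{\noindent{\it Proof.}\ \ }
\newcommand{\qed}{{\bf q.e.d.}\medskip}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Hopf's Theorem for surfaces with constant anisotropic mean curvature, without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every convex integrand of class $C^1$, an immersed sphere with constant anisotropic mean curvature is a rescaling of the Wulff shape. No smoothness or curvature condition is placed on the Wulff shape, and the immersion need only be Lipschitz with continuous anisotropic Gauss map. We also show that the statement is false for a crystalline norm.
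\end{abstract}

\section{Introduction}
Let $\gamma:S^2\to{\bf R}_+$ be a positive function whose homogeneous extension of degree one is convex. It assigns to an oriented surface $X:\Sigma\to{\bf R}^3$ with unit normal $\nu$ the energy
$${\cal F}[X]=\int_\Sigma\gamma(\nu)\,d\Sigma\:.$$
The {\it Wulff shape} $W$ is the boundary of the convex body with support function $\gamma$. The integrand is $C^1$ exactly when $W$ contains no line segment \cite[Section 1.7]{Sc}. Such a $W$ can have curved edges and vertices, and its curvature can vanish almost everywhere.

To include $W$ itself, we work with {\it Lipschitz immersions}: each point of the smooth surface $\Sigma$ has a neighborhood which $X$ maps in a bi-Lipschitz way onto the graph of a Lipschitz function over some plane. An {\it anisotropic Gauss map} of $X$ is a continuous map $\chi:\Sigma\to W$ with $\chi\cdot\nu=\gamma(\nu)$ almost everywhere. We say that $X$ has {\it constant anisotropic mean curvature} (CAMC) $\Lambda$ if it has an anisotropic Gauss map for which
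\begin{equation}\label{camc}
d\bigl[(\chi+(\Lambda/2)X)\times dX\bigr]=0
\end{equation}
holds weakly. For smooth data this is the usual equation ${\rm Trace}_\Sigma\,d\chi=-\Lambda$. In general, for closed $\Sigma$ and Lipschitz $V:\Sigma\to{\bf R}^3$,
\begin{equation}\label{first}
\partial_t({\cal F}+\Lambda\,{\rm vol})[X+tV]_{t=0+}\ \ge\ -\sum_{i}\int_\Sigma dV_i\wedge\bigl[(\chi+(\Lambda/2)X)\times dX\bigr]_i\:,
\end{equation}
with equality if $\gamma\in C^1$. So \rf{camc} describes equilibrium under a volume constraint.

If $\gamma\in C^1$, then $\chi=D\gamma(\nu)+\gamma(\nu)\nu$, and continuity of $\chi$ is automatic for $C^1$ immersions. It is also automatic for piecewise $C^1$ equilibria. Indeed, \rf{camc} forces the jump of $\chi$ to be tangent to the edge, so the two values lie in one support plane of $W$ and must agree.

Hopf \cite{H} proved that CAMC spheres are round when $\gamma\equiv1$. Koiso and Palmer \cite{KP} proved that they are rescalings of $W$ when $W$ is smooth with positive curvature; see also Ando \cite{A}. G\'alvez and Mira \cite{GM} extended this to general elliptic equations, and G\'alvez, Mira and Tassi \cite{GMT} to a quasiconformal inequality. Lu and Xia \cite{LX} have recently obtained a version for capillary disks. As statements about CAMC surfaces, all of these require a regular Wulff shape of positive curvature. Without that assumption, Koiso \cite{K} has treated stable surfaces for convex $\gamma\in C^2$, and Santilli \cite{Sa} has treated limits of embedded, almost critical surfaces for arbitrary norms.

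Our main result removes the assumption in genus zero.

\begin{theorem}\label{main}
Let $\gamma$ be convex and of class $C^1$. Let $X$ be a Lipschitz immersion of the sphere with continuous anisotropic Gauss map and constant anisotropic mean curvature $\Lambda$. Then $\Lambda\neq0$ and $X$ is a homeomorphism onto a translate of $(-2/\Lambda)W$.
\end{theorem}

One would like to have this for every convex $\gamma$, but that is false.

\begin{theorem}\label{counter}
There is a norm $\gamma$, whose Wulff shape is a truncated octahedron, and a polyhedral Lipschitz immersion of the sphere with continuous anisotropic Gauss map and constant anisotropic mean curvature, whose image is not a rescaling of $W$.
\end{theorem}

Theorem \ref{main} covers, for instance, all the $\ell^p$ norms with $1<p<\infty$, of which only $p=2$ falls under the earlier Hopf theorems. Jikumaru and Koiso \cite{JK} found non-convex integrands with piecewise smooth CAMC spheres other than $W$. They conjectured that for $\gamma\in C^2$ such spheres always lie in a rescaling of the image of $D\gamma+\gamma\nu$. Theorem \ref{main} proves this for convex $\gamma$ and Lipschitz immersions. The closest result to Theorem \ref{counter} that we know is Morgan's construction \cite{M} of polyhedral analogues of the higher genus surfaces of Kapouleas. We do not decide whether continuity of $\chi$ in Theorem \ref{main} follows from \rf{camc} for every Lipschitz immersion; compare \cite{DS,LT}.

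The plan of the proof is that of \cite{H,KP}: umbilics are isolated and have negative index. However, neither Bers' expansion nor the Bers--Nirenberg representation \cite{BN} is available. In their place we use a length--area argument, carried out around an entire contact set of the surface with a translate of $W$.

\section{Comparison with the Wulff Shape}
In Sections 2--5 the hypotheses of Theorem \ref{main} are in force. Taking $V=X$ in \rf{first} gives $2{\cal F}+3\Lambda\,{\rm vol}=0$, so $\Lambda\ne0$. Replacing $X$ by $-(\Lambda/2)X$ changes neither $\nu$ nor $\chi$, so we assume $\Lambda=-2$. By \rf{camc} there is a Lipschitz map $Z:\Sigma\to{\bf R}^3$ with
$$dZ=Y\times dX\:,\qquad Y:=X-\chi\:.$$
In classical terms, $Z$ is an infinitesimal bending with rotation field $Y$. We must prove that $Y$ is constant, and {\it we assume that it is not}.

A continuum is a compact connected set; it is {\it nontrivial} if it has more than one point. We use the following standard facts about subsets of the sphere.
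\begin{itemize}
\item The complementary components of a continuum are open disks.
\item If a compact set separates two points, then one of its components does.
\item A compact component of a locally closed set has arbitrarily small neighborhoods whose boundaries miss the set.
\item If a continuum $K$ is properly contained in a connected, locally closed set $K'$, then every neighborhood of $K$ contains a continuum in $K'$ strictly larger than $K$.
\end{itemize}
We also use Sto\"{\i}low's theorem \cite{Wh}: a continuous, open map of a plane domain into ${\bf C}$ with totally disconnected fibers has, near each point $p$, the form ${\rm const}+\zeta^n$, where $n\geq1$ and $\zeta$ is a local homeomorphism with $\zeta(p)=0$.

By a {\it chart} we mean a positively oriented, bi-Lipschitz coordinate $x$ on a disk in $\Sigma$, together with a strictly convex function $g$, a continuous vector field $h$, and a measurable field $P\in\partial g(x+h)$. The points $x$ and $x+h$ are to stay in a compact part of the open domain of $g$, and all data are to extend to a slightly larger disk. We put
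$$q:=P-\nabla g(x)\:,\qquad J:=q\cdot h\:,\qquad h^*:=h_2\,dx_1-h_1\,dx_2\:,$$
so that $h^*\wedge df=(h\cdot\nabla f)\,dx_1\wedge dx_2$. By strict convexity we have, almost everywhere,
\begin{equation}\label{J}
J\ge0\:,\qquad J\ge c(\delta)>0\ \mbox{ where }|h|\ge\delta\:,\qquad q=0\ \mbox{ where }h=0\:.
\end{equation}
At a point $x$ where $g$ is differentiable, the function $G(b):=g(x+b)-g(x)-\nabla g(x)\cdot b$ is convex and nonnegative. Since $G(0)=0$ and $q\in\partial G(h)$,
\begin{equation}\label{G}
0\le G(h)\le J\:.
\end{equation}
The next lemma replaces ellipticity. It rests on the fact that $\Delta g$ is a locally finite measure.

\begin{lemma}\label{convex}
For small $r>0$ and $\theta\in S^1$, let $\eta_\theta(x):=(g(x+r\theta)-g(x))/r$ and $m_r:=\int_{S^1}|\nabla\eta_\theta|\,d\theta$. Then, almost everywhere,
$$2|q|\le 2\pi J/r+rm_r\:,\qquad \int_{S^1}(h\cdot\nabla\eta_\theta)_+\,d\theta\le 2\pi J/r+rm_r\:.$$
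Moreover $\int_Em_r\le2\pi\,\Delta g(E^r)$, where $E^r$ is the closed $r$-neighborhood of $E$.
\end{lemma}
\pf Let $b=r\theta$ and $k=r\nabla\eta_\theta\in\partial G(b)$, so that $G(b)\le k\cdot b$. Then
$$q\cdot(b-h)\le G(b)-G(h)\le k\cdot b\:,\qquad k\cdot(h-b)\le G(h)-G(b)\le J\:.$$
Hence $q\cdot\theta$ and $h\cdot\nabla\eta_\theta$ are both at most $J/r+r|\nabla\eta_\theta|$. Integrate their positive parts over $S^1$. The last claim holds because $\nabla\eta_\theta=\int_0^1D^2g(\cdot+tr\theta)\theta\,dt$ and $0\le D^2g\le(\Delta g)I$ as measures. \qed

We now give the length--area argument. Constants $C,c>0$ do not depend on $s$ or $\kappa$.

\begin{lemma}\label{collapse}
Let $K\subset\Sigma$ be a continuum covered by finitely many charts, and let $D$ be a component of $\Sigma\setminus K$. Suppose that for a sequence $s\to0$ there are open sets $R_s\subset D$ and locally Lipschitz functions $\psi,w:R_s\to(-s,s)$ with the following properties.
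\begin{enumerate}
\item[{\rm(a)}] $R_s$ contains all points of $D$ close enough to $K$, and $\sup_{R_s}\dist(\cdot,K)\to0$. For each $s$, $w$ tends to $0$ at $K$, and $\max(|\psi|,|w|)$ tends to $s$ at $D\cap\partial R_s$.
\item[{\rm(b)}] For each $M$, $\ \sup\{|\psi(p)|:\dist(p,K)\le Ms\}=o(s)$.
\item[{\rm(c)}] In each chart, $\nabla w=\rho_1q$ and $|d\psi-\rho_2h^*|\le C(s+J)$, with $|\rho_1|\le C$ and $0\le\rho_2\le C$.
\item[{\rm(d)}] In each chart and for each $\kappa\in(0,1]$, $\ \int_{R_s\cap\{|\psi|<\kappa s\}}J\le(C\kappa+o(1))s^2$.
\end{enumerate}
Then $K$ is a point.
\end{lemma}
\pf Work in one chart and let $E_\kappa:=R_s\cap\{|\psi|\ge\kappa s\}$. Fix $\kappa$ and $M\ge1$, and take $r=Ms$. By (a) and (b), $E_\kappa^r\subset K^{o(1)}\setminus K$. The $\Delta g$ measure of this set tends to zero, so $\int_{E_\kappa}m_r\to0$. Lemma \ref{convex} and (d) give $\int_{E_\kappa}|q|\le Cs/M+o(s)$. On $R_s\setminus E_\kappa$ we take $r=\sqrt\kappa\,s$ instead, and get the bound $(C\sqrt\kappa+o(1))s$. Since $M$ and $\kappa$ are arbitrary, $\int_{R_s}|q|=o(s)$. By (c),
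\begin{equation}\label{la1}
\int_{R_s}|dw|=o(s)\:,\qquad \int_{R_s}|d\psi\wedge dw|\le C\int_{R_s}(J+s|q|)\le Cs^2\:.
\end{equation}
Since $|\nabla\eta_\theta|\le C/r$, (c) and Lemma \ref{convex} also give $\int_{S^1}(d\psi\wedge d\eta_\theta)_+d\theta\le C(J/r+rm_r)$ for $r\ge s$. If $r=Ms$ and $M\to\infty$ slowly enough, then $r\to0$ and
\begin{equation}\label{la2}
\int_{S^1}\int_{E_{1/4}}(d\psi\wedge d\eta_\theta)_+\,d\theta=o(s)\:.
\end{equation}

Replace $\psi,w$ by smooth functions on $R_s$ which differ from them by less than $s/100$ and are so close in $W^{1,2}$ that the bounds \rf{la1} and \rf{la2} persist. By Sard's theorem and the area and coarea formulas, we can choose $t_1,t_2\in(s/2,3s/4)$ so that $\pm t_1$, $\pm t_2$ and $(\pm t_1,\pm t_2)$ are regular values of $\psi$, $w$ and $(\psi,w)$, and so that:
\begin{itemize}
\item the four points $(\pm t_1,\pm t_2)$ have at most $N$ preimages, with $N$ independent of $s$;
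\item the length of $\{|w|=t_2\}$ tends to zero;
\item in each chart, $\int_{S^1}\int_{\{|\psi|=t_1\}}(d\eta_\theta)_+\,d\theta\to0$, the level curves being oriented by $\psi$.
\end{itemize}
By (a) and (b), the set $\{\max(|\psi|/t_1,|w|/t_2)=1\}$ is compact in $R_s$ and separates $K$ from a fixed disk in $D$. It is a finite union of disjoint Jordan curves with at most $N$ corners in all. One of these curves separates $K$ from the disk.

If $K$ is nontrivial, the diameter of that curve is bounded below. It therefore contains a smooth arc, lying in one chart, whose initial and final points $x',x''$ are at distance at least $c$. For small $s$ this arc must lie in $\{|\psi|=t_1\}$, so
$$\int_{S^1}\bigl(\eta_\theta(x'')-\eta_\theta(x')\bigr)_+\,d\theta\to0\:.$$
Along a subsequence the chart is fixed, $x'\to z'$ and $x''\to z''\ne z'$. By convexity,
$$\liminf\bigl(\eta_\theta(x'')-\eta_\theta(x')\bigr)\ge\min\{(P''-P')\cdot\theta:\ P'\in\partial g(z'),\ P''\in\partial g(z'')\}\:.$$
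By strict convexity the right side is positive for $\theta$ near the direction of $z''-z'$. This contradicts Fatou's lemma. \qed

Call a unit vector $e$ {\it admissible} at $p$ if $\chi(p)-te$ lies strictly inside $W$ for some $t>0$. This is an open condition on $(p,e)$, and the admissible directions form a convex cone containing $\chi(p)$. Since $\chi\cdot\nu=\gamma(\nu)$, admissibility gives $\nu\cdot e'\ge c>0$ near $p$ for all $e'$ near $e$. The characteristic function of one side of the surface is then monotone in all these directions, so the surface is a Lipschitz graph in the direction $e$ near $p$.

Choose axes with $e=e_3$. Then
$$X=(x,-u(x))\:,\qquad\chi=(\sigma,-g(\sigma))\:,\qquad P:=\nabla u\in\partial g(\sigma)\:,$$
where the top of $W$ is the graph of $-g$ and $g$ is strictly convex. The projection of $Y$ to $e^\perp$ is $y:=x-\sigma$. For $a\in{\bf R}^2$ near $y(p)$, define near $p$
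$$u_a:=u(x)-g(x-a)\:,\qquad v_a:=Z\cdot e-a_1x_2+a_2x_1\:,\qquad\Phi_a:=v_a+iu_a\:.$$
The coordinate $x-a$, with $h=a-y$, is a chart, which we call {\it vertical}. In it $\nabla u_a=q$ and $dv_a=h^*$. Thus $v_a$ is $C^1$ and the Jacobian of $\Phi_a$ is $J$. Pairing a solution with its stream function in this way is a familiar device for elliptic equations in the plane \cite{BN,AN}.

The functions $\pm u_a$ obey the weak maximum principle. For if a component $E$ of $\{\pm u_a>t\}$ were relatively compact in the chart, Stokes' theorem would give $\int_EJ=0$, and $u_a$ would be constant on $E$ by \rf{J}.

\begin{lemma}\label{fiber}
A nontrivial continuum on which $\Phi_a$ is constant lies in $\{y=a\}$. Every compact component of a fiber of $\Phi_a$ is a point.
\end{lemma}
\pf Near a point where $y\ne a$ there are $C^1$ coordinates $(v_a,\tau)$ in which $\partial_\tau u_a\ge c$, by \rf{J}. So $\Phi_a$ is injective there, which proves the first claim.

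Let $K$ be a nontrivial compact component of a fiber. Subtract constants so that $\Phi_a=0$ on $K$, and choose a relatively compact neighborhood $V$ of $K$ with $\Phi_a\ne0$ on $\partial V$. Let $D$ be a component of $\Sigma\setminus K$, and put $\psi=v_a$, $w=u_a$. Let $R_s$ be the intersection of $D$ with the component of $\{|\psi|<s,|w|<s\}$ containing $K$. Then (a) and (c) hold, and (b) holds because $dv_a=0$ on $K$. For a small rectangle $Q$ about $0$,
$$\int_{V\cap\Phi_a^{-1}(Q)}J=\deg(\Phi_a,V,0)\,|Q|\:,$$
which gives (d). This contradicts Lemma \ref{collapse}. \qed

The next lemma is an analogue of Lewy's theorem on the Jacobian of a harmonic homeomorphism. For related results under uniform ellipticity, see \cite{AN,ACFJK}.

\begin{lemma}\label{lewy}
Let $a_0=y(p)$, and suppose that $\{p\}$ is a component of a fiber of $\Phi_{a_0}$. Then $p$ is isolated in $\{y=a_0\}$, and near $p$
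\begin{equation}\label{normal}
\Phi_{a_0}=\Phi_{a_0}(p)+\zeta^n\:,\qquad n\ge2\:,
\end{equation}
where $\zeta$ is an orientation preserving local homeomorphism.
\end{lemma}
\pf Translate so that $a_0=0$. Choose a small neighborhood of $p$ on whose boundary $\Phi_0\ne\Phi_0(p)$. For $a$ small and $x$ in a small disk $V$ about $p$, the fiber of $\Phi_a$ through $x$ misses this boundary. By Lemma \ref{fiber}, $\Phi_a|_V$ has totally disconnected fibers.

Let $V'$ be open and relatively compact in $V$, let $b\in\Phi_a(V')\setminus\Phi_a(\partial V')$, and let $Q$ be a small disk about $b$. The integral of $J$ over $V'\cap\Phi_a^{-1}(Q)$ is positive, since otherwise \rf{J} would make $\Phi_a$ locally constant there. So $\deg(\Phi_a,V',b)\ge1$. Hence $\Phi_a$ is open, and by Sto\"{\i}low's theorem it is an orientation preserving branched covering. Branch points are isolated, so it remains to show that every $x_0\in V$ with $y(x_0)=0$ is a branch point of $\Phi_0$.

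Suppose instead that the local degree at $x_0$ is one. By continuity of the degree, there are a neighborhood $V'$ of $x_0$ and $\delta>0$ such that
\begin{equation}\label{inj}
\Phi_a(x)\ne\Phi_a(x_0)\qquad\mbox{for }x\in V'\setminus\{x_0\}\:,\ |a|\le2\delta\:.
\end{equation}
Let $x_t=x_0+(t,0)$ with $t\to0+$. Since $dv_0=0$ at $x_0$, the equation $v_a(x_t)=v_a(x_0)$ determines $a_2$, and $a_2\to0$. Let $I(\tau)$ be the interval of first components of $\partial g(x_0-(\tau,0))$. Because $\sigma$ is continuous and $\sigma(x_0)=x_0$, the limit points of $(u(x_t)-u(x_0))/t$ lie in $I(0)$. For fixed $a_1$, those of $(g(x_t-a)-g(x_0-a))/t$ lie in $I(a_1)$. Strict convexity gives $I(\delta)<I(0)<I(-\delta)$. So for small $t$, $u_a(x_t)-u_a(x_0)$ vanishes for some $a_1\in(-\delta,\delta)$. This contradicts \rf{inj}. \qed

\section{Anisotropic Umbilic Points}
The translate $W+Y(p)$ is in oriented contact with the surface at $p$. To apply Lemma \ref{lewy} everywhere, we must exclude contact along a continuum, even one which does not fit in a chart.

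\begin{prop}\label{light}
No level set of $Y$ contains a nontrivial continuum.
\end{prop}
\pf Let $K$ be a nontrivial component of a level set. Translate $X$ so that $Y=0$ on $K$. Since $Y$ is not constant, $K\ne\Sigma$. We will verify the hypotheses of Lemma \ref{collapse}.

\medskip\noindent{\it Step 1: $Z$ is constant on $K$.} Take a vertical chart at a point of $K$, with $a=0$. No point of $K$ is isolated in $\{y=0\}$. By Lemmas \ref{lewy} and \ref{fiber}, each point of $K$ in the chart lies on a nontrivial continuum where $v_0$ is constant and $dv_0=0$. By the coarea formula, $\{v_0=t\}\cap\{dv_0=0\}$ has length zero for almost every $t$. So $v_0=Z\cdot e$ maps the part of $K$ in the chart to a null set.

Using three independent admissible directions, we see that each point of $K$ has a compact neighborhood in $K$ with totally disconnected image under $Z$. A finite union of totally disconnected compact sets is totally disconnected, so $Z(K)$ is a point. We normalize $Z=0$ on $K$.

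\medskip\noindent{\it Step 2: Radial charts.} Let $\gamma^*$ be the gauge function of $W$, and set
$$w:=\gamma^*(X)-1\:,\qquad\omega:=X\cdot dZ\:,\qquad dw\wedge\omega=:j\,d\Sigma\:.$$
These are global substitutes for $u_0$, $dv_0$ and $J$.

At $p\in K$ take the vertical chart with $e=X(p)/|X(p)|$. Near $X(p)$ the Lipschitz function $\gamma^*$ increases at a definite rate in the direction $e$, so
\begin{equation}\label{comp}
C_0^{-1}|u_0|\le|w|\le C_0|u_0|\:.
\end{equation}
Divide the coordinate of this chart by $1+w$. Since the coordinate and $w$ both vanish at $p$, the result is again a bi-Lipschitz coordinate near $p$, which we now call $x$. We have $X=(1+w)(x,-g(x))$. With $h=\sigma-x$ and the same $P$, this is a chart.

Let $\lambda=P\cdot x-g$ and $\lambda_0=\nabla g\cdot x-g$. Both are close to $|X(p)|>0$. From $(P,1)\cdot dX=0$ and $\omega=\det(X,-\chi,dX)$ we obtain
\begin{equation}\label{radial}
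\nabla w=-\frac{1+w}{\lambda}\,q\:,\qquad\omega=(1+w)^2\bigl(\lambda_0h+G(h)x\bigr)^*\:.
\end{equation}
Also $d\omega=-2\,Y\cdot\nu\,d\Sigma$ and $Y\cdot(P,1)=\lambda w-J+G(h)$. Cover $K$ by finitely many such charts, with $|x|$ small in each. By \rf{G} and Lemma \ref{convex}, on a neighborhood $U$ of $K$,
\begin{equation}\label{est}
cJ\le j\le CJ\:,\qquad|d\omega|\le C(|w|+j)\:,\qquad\int_U f|dw|\le C\Bigl(\frac1r\int_Ufj+r\Bigr)
\end{equation}
for all small $r$ and all measurable $f$ with $0\le f\le1$. Since $|Y|\le C(|w|+|h|)$, \rf{J} shows that $j$ is bounded below near any point of $U$ where $w=0$ and $Y\ne0$.

\medskip\noindent{\it Step 3: A maximum principle near $K$.} Let $D$ be a component of $\Sigma\setminus K$. There are arbitrarily large closed smooth disks $F\subset D$ with $Y\ne0$ on $\partial F$. To find one containing a given closed disk $F_0\subset D$, take a connected smooth neighborhood of $K$ which misses $F_0$ and has $Y\neq0$ on its boundary, and let $F$ be the complementary disk containing $F_0$. We choose $F$ so that $A:=D\setminus F$ is relatively compact in $U$, and so that its area $|A|$ and $\sup_A|w|$ are as small as the following argument requires. Put $C_1=4C_0^2$. We claim:

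\smallskip
$(*)$ {\it If $t>0$ and $E$ is a component of $A\cap\{|w|>t\}$ whose closure misses $F$, then $m:=\max_E|w|\le C_1t$.}
\smallskip

Indeed, $|w|=t$ on $\partial E$, so by Stokes' theorem $\int_Ej\le Cm\int_E(m+j)$. Hence $\int_Ej\le Cm^2|A|$, and \rf{est} with $r=m|A|^{1/2}$ gives $\int_E|dw|\le Cm|A|^{1/2}$.

Suppose $m>C_1t$. For some $\tau\in(m/C_1,2m/C_1)$, the compact set $E\cap\{|w|=\tau\}$ has length at most $CC_1|A|^{1/2}$. One of its components separates a maximum point from $K$. As $|A|$ is small, this component lies in a small disk which is inside a chart and does not contain $K$. So the maximum point lies in a subdomain of that disk with $|w|=\tau$ on its boundary. The maximum principle for $\pm u_0$ and \rf{comp} give $m\le C_0^2\tau<m/2$, a contradiction.

\medskip\noindent{\it Step 4: An approximate primitive of $\omega$.} Identify $\Sigma$, minus an interior point of $F$, with the plane. For small $t$, let $\Omega$ be the component of $A\cap\{|w|<t\}$ which contains the points of $D$ near $K$.

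Let $\alpha$ be a simple closed polygon in $\Omega$, or a polygonal crosscut, that is, a simple open arc in $\Omega$ with both ends on $K$. It divides $D$ into two parts. Let $E$ be the part not containing $F$. By $(*)$, $|w|\le C_1t$ on $E$. Stokes' theorem applies to $\omega$ and $w\omega$ on $E$ with no contribution from $K$. To see this, replace each component $Z_i$ by ${\rm sgn}(Z_i)(|Z_i|-\delta)_+$, which has compact support in $D$ by Step 1, and let $\delta\to0$. Therefore
$$\int_Ej\le t\int_\alpha|\omega|+Ct\int_E(|w|+j)\:,$$
and so, for small $t$,
$$\Bigl|\int_\alpha\omega\Bigr|\le C\int_E(|w|+j)\le Ct\int_\alpha|\omega|+C|E|^{1/2}\Bigl(\int_{A\cap\{|w|\le C_1t\}}w^2\Bigr)^{1/2}.$$
The last factor is $o(t)$ by dominated convergence. If $\alpha$ is closed, then $|E|^{1/2}\le C\,{\rm length}(\alpha)$. So there is a positive $\varepsilon=o(t)$ such that
$$L(\alpha):=\int_\alpha\omega+\frac12\int_\alpha|\omega|+\varepsilon\,{\rm length}(\alpha)$$
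is nonnegative for simple closed polygons and at least $-\varepsilon$ for crosscuts. Erasing loops, we get $L\ge-\varepsilon$ for every polygonal path in $\Omega$ with both ends on $K$.

For $p\in\Omega$, let $\psi(p)$ be the infimum of $L$ over polygonal paths in $\Omega$ from $K$ to $p$. For any such path $\alpha$,
\begin{equation}\label{psi}
-\varepsilon-L(\alpha^{-1})\le\psi(p)\le L(\alpha)\:.
\end{equation}
Also $\psi(p')-\psi(p)\le L([p,p'])$ for segments in $\Omega$. So $\psi$ is locally Lipschitz, with a constant independent of $t$, and almost everywhere $d\psi(\tau)\le\omega(\tau)+\frac12|\omega(\tau)|+\varepsilon|\tau|$ for all vectors $\tau$. This means that
\begin{equation}\label{dpsi}
d\psi=\rho\,\omega+\beta\:,\qquad\tfrac12\le\rho\le\tfrac32\:,\qquad|\beta|\le\varepsilon\:.
\end{equation}

Put $s:=(t\varepsilon)^{1/2}$, so that $\varepsilon=o(s)$ and $s=o(t)$. If $p\in D$ is within $Ms$ of $K$, a shortest segment from $K$ to $p$ runs in $\Omega$, and $|\omega|=o(1)$ along it because $Y=0$ on $K$. So \rf{psi} gives (b). Condition (c) follows from \rf{G}, \rf{radial} and \rf{dpsi}.

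\medskip\noindent{\it Step 5: The area bound.} Let $\varphi:\Sigma\to[0,1]$ be smooth, zero near $F$ and one outside a slightly larger disk in $D$, with $Y\ne0$ on ${\rm supp}\,d\varphi$. Let $T_b$ denote truncation to $[-b,b]$. If $\varphi_1\ge0$ is a fixed cutoff function supported in $U$ and equal to one on ${\rm supp}\,d\varphi$, then
$$\int_{\{|w|<2s\}}\varphi_1j=-\int T_{2s}(w)\,d(\varphi_1\omega)\le Cs\:.$$
Since $j\ge c$ on ${\rm supp}\,d\varphi\cap\{|w|<2s\}$, this set has area at most $Cs$.

For $0<\kappa\le2$, let $Q_\kappa:=\Omega\cap\{|w|<2s,\ |\psi|<\kappa s\}$. For $0<\delta<s$, the form $\varphi\,T_{\kappa s}(\psi)\,d(T_{2s}(w)-T_\delta(w))$ has compact support in $\Omega$. Apply Stokes' theorem and let $\delta\to0$ to get
$$\int_{Q_\kappa}\varphi\,dw\wedge d\psi=\int_\Omega T_{\kappa s}(\psi)\,d\varphi\wedge dT_{2s}(w)\le C\kappa s^2\:.$$
By \rf{dpsi}, and \rf{est} with $r=s$,
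$$\frac12\int_{Q_\kappa}\varphi j\le C\kappa s^2+C\varepsilon\int_{Q_\kappa}\varphi|dw|\le C\kappa s^2+\frac{C\varepsilon}{s}\Bigl(\int_{Q_\kappa}\varphi j+s^2\Bigr).$$
Hence
\begin{equation}\label{area}
\int_{Q_\kappa}\varphi j\le(C\kappa+o(1))s^2\:.
\end{equation}

\medskip\noindent{\it Step 6: Conclusion.} Let $R_s$ be the component of $\Omega\cap\{|w|<s,\ |\psi|<s\}$ containing the points of $D$ near $K$. Suppose that $\sup_{R_s}\dist(\cdot,K)$ does not tend to zero. A subsequence of the sets $K\cup\overline{R_s}$ then has a Hausdorff limit $K'$, a continuum strictly larger than $K$ on which $w=0$. Since $K$ is a component of $\{Y=0\}$, there are points $p\in K'$ arbitrarily near $K$ with $Y(p)\ne0$.

On a small disk about such a point, $\varphi=1$ and $j\ge c$. Inside this disk, $R_s$ contains an arc of diameter at least $c$. As $w$ and $\psi$ are uniformly Lipschitz, the $cs$-neighborhood of the arc lies in $Q_2$. So $\int_{Q_2}\varphi j\ge cs$, contrary to \rf{area}.

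Thus $R_s$ shrinks to $K$. This gives (a), and then \rf{area} gives (d). By Lemma \ref{collapse}, $K$ is a point, a contradiction. \qed

Now let $p$ be any point, let $e$ be admissible at $p$, and put $a=y(p)$. On a nontrivial continuum in a fiber of $\Phi_a$ we would have $y=a$, and so $Y=(a,-u_a)$ would be constant. Proposition \ref{light} excludes this. Hence Lemma \ref{lewy} applies at every point.

By \rf{normal}, the set $\{u_a=u_a(p)\}$ consists near $p$ of $2n$ arcs issuing from $p$. This set is $X^{-1}(W+Y(p))$, so $n=n(p)\ge2$ does not depend on $e$. We call $p$ an {\it anisotropic umbilic}, or A-umbilic, if $n(p)\ge3$. In the smooth elliptic case this agrees with the definition in \cite{KP}.

\section{Indices}
Write $\wind$ for the winding number about $0$. The space of ordered pairs of distinct points of a disk is homotopy equivalent to a circle. So if $\zeta$ is an orientation preserving embedding of the disk, and $x(t),x'(t)$ are loops with $x'(t)\ne x(t)$, then
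\begin{equation}\label{w1}
\wind\bigl(\zeta(x')-\zeta(x)\bigr)=\wind(x'-x)\:.
\end{equation}
Suppose also that $x$ goes once positively around the zero of $\zeta$, and that $x'$ is uniformly close to $x$. The quotient of $\zeta(x')^k-\zeta(x)^k$ by $\zeta(x')-\zeta(x)$ is then close to $k\zeta(x)^{k-1}$, and so
\begin{equation}\label{w2}
\wind\bigl(\zeta(x')^k-\zeta(x)^k\bigr)=\wind(x'-x)+k-1\:.
\end{equation}

\begin{prop}\label{index}
In any vertical chart, $y=y(p)+\overline{\zeta}{}^{\,n(p)-1}$ near $p$, for some orientation preserving local homeomorphism $\zeta$. There are only finitely many A-umbilics.
\end{prop}
\pf Let $a=y(p)$ and let $x(t)$ be a small circle about $p$. By Lemma \ref{lewy}, $y\ne a$ on it. For small $\epsilon>0$, \rf{normal} provides a nearby loop $x'(t)$ with $\Phi_a(x')=\Phi_a(x)+i\epsilon$. By \rf{w2}, $\wind(x'-x)=1-n(p)$. Since $v_a$ is $C^1$ and $v_a(x')=v_a(x)$, the vector $x'-x$ is nearly parallel to the kernel of $dv_a$, which is spanned by $y-a$. So the local degree of $y$ at $p$ is $1-n(p)<0$.

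This holds at every point of the chart, so $y$ is discrete and open. Sto\"{\i}low's theorem gives the stated form. At the other points near $p$ the local degree is then $-1$, that is, $n=2$. \qed

\section{Proof of Main Result}
There are no principal directions at our disposal, so we count indices with finite differences. Let $\pi_e$ be the orthogonal projection to $e^\perp$.

\begin{lemma}\label{uniform}
Let $e$ be admissible at $p$. There is a neighborhood of $p$ on which $\pi_{e'}X$ is injective for all $e'$ near $e$. If $p$ is not an A-umbilic, the same holds for $\pi_{e'}Y$.
\end{lemma}
\pf On a fixed small disk about $p$, the degree of $\pi_{e'}Y$ over $\pi_{e'}Y(p')$ is $-1$ for all $(p',e')$ near $(p,e)$. By Proposition \ref{index} each preimage contributes at most $-1$, so $p'$ is the only one. For $X$, all local degrees are $+1$ and the same argument applies. \qed

\noindent{\it Proof of Theorem \ref{main}.} We are still assuming that $Y$ is not constant. Identify $\Sigma$ with the Riemann sphere so that $0$ and $\infty$ are not A-umbilics, and let $f(z)=(1+\epsilon)z$. Consider the two continuous sections
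$$S_X:=\pi_\chi(X\circ f-X)\:,\qquad S_Y:=\pi_\chi(Y\circ f-Y)$$
of the oriented plane bundle $\chi^\perp$.

Fix small disjoint disks about $0$, $\infty$ and the A-umbilics. By Lemma \ref{uniform} and compactness, for small $\epsilon>0$ neither section vanishes outside the open disks. For the same reason, on each boundary circle we can deform $\chi$ linearly to its value at the center without creating zeros. So the indices of $S_X$ and $S_Y$ on a disk are the winding numbers of $x\circ f-x$ and $y\circ f-y$ in a vertical chart.

At $0$ and $\infty$ these are $1$ and $-1$ respectively, by \rf{w1} and Proposition \ref{index}. At an A-umbilic $p$, the index of $S_X$ is $0$, since $f$ has no fixed point in the disk. By \rf{w2} and Proposition \ref{index}, the index of $S_Y$ there is $-(n(p)-2)$. Both sums of indices equal the Euler number of $\chi^\perp$, so
$$2=-2-\sum_p\bigl(n(p)-2\bigr)\:,$$
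which is absurd.

Therefore $Y$ is constant, and $X$ is a locally injective map into the sphere $W+Y$. By invariance of domain and compactness it is a covering, hence a homeomorphism. \qed

\section{A Crystalline Example}
We now prove Theorem \ref{counter}; the notation of Sections 2--5 is no longer in force. The idea is to build a polyhedral analogue of Bryant's minimal sphere with four planar ends \cite{B}, and to close each end with a very large copy of $W$. We use the description of the mean curvature of a face by mixed areas, as in \cite{BPW}.

Let $W$ be the boundary of
$$\{|x_1|+|x_2|+|x_3|\le1\:,\quad|x_j|\le\mu_j\ (j=1,2,3)\}\:,$$
where $\mu_1=\mu_2=5/6$ and $\mu_3$ is near $11/51$. Its support function $\gamma$ is a norm. The faces of $W$ are six squares and eight hexagons, and three meet at each vertex. An edge or a square has {\it type} $j$ if it is perpendicular to the $x_j$-axis. Opposite edges of a hexagon have the same type; one borders a square and the other a hexagon.

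Let $H_1,\dots,H_4$ be four pairwise disjoint hexagons. Joining their centers across the squares divides $W$ like a tetrahedron, with one of the remaining hexagons in each triangle. Now take an abstract tetrahedron $P_1P_2P_3P_4$, and divide the face opposite $P_k$ into three triangles at a new vertex $Q_k$. Sending both $P_k$ and $Q_k$ to the center of $H_k$ defines a threefold covering of $W$ by a sphere, simply branched at the points $P_k$. The faces of $W$ lift to
\begin{itemize}
\item four dodecagons $P$ and four hexagons $Q$, about the points $P_k$ and $Q_k$;
\item eighteen squares, one on each segment $P_kP_l$ or $P_kQ_l$;
\item twelve hexagons, one in each triangle. We call such a hexagon $U_j$ if the square on the side $P_kP_l$ of its triangle has type $j$.
\end{itemize}

Give each lifted edge a real number $\ell$ and the vector $\ell d$, where $d$ is the vector of length $\sqrt2$ along the corresponding oriented edge of $W$. If these vectors sum to zero around every face, they determine positions for the vertices up to translation. Each lifted face $f$ then becomes a closed plane polygon parallel to a face $G$ of $W$.

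Orient the plane of $G$ by the outer normal and put its origin inside $G$. Let $d_i$ run counterclockwise, and let $\xi_i$ be any point on the corresponding edge of $G$. With $\xi\wedge d=\xi_1d_2-\xi_2d_1$, we want to solve
\begin{equation}\label{flux}
\sum_i\ell_i\,\xi_i\wedge d_i=\lambda\cdot(\mbox{signed area of }f)\qquad\mbox{for every }f\:,
\end{equation}
for a small $\lambda>0$.

A square closes when opposite edges have equal numbers, and the left side of \rf{flux} is then a positive multiple of the sum of two adjacent numbers. For a hexagon or dodecagon, let $\alpha_j$ be the sum of the numbers of its edges of type $j$ which border squares, and $\kappa_j$ the sum for its other edges of type $j$. It closes when $\delta=\kappa_j-\alpha_j$ is independent of $j$. The corresponding edges of $G$ lie in $|x_j|=\mu_j$ and $x_j=0$, so the left side of \rf{flux} is then a positive multiple of $\delta+\sum\mu_j\alpha_j$.

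We let the numbers depend only on the types. On a square of type $j$, the edges bordering faces $P$ or $Q$ get the number $A_j$ if the square lies on a segment $P_kP_l$, and $B_j$ otherwise. By the implicit function theorem, the conditions for the squares and the hexagons $U_j$ determine all other numbers as smooth functions of $(A,B,\mu_3,\lambda)$ for small $\lambda$.

Put $a=\sum\mu_jA_j$ and $b=\sum\mu_jB_j$. When $\lambda=0$, the other edges of the squares have the numbers $-A_j$ and $-B_j$, and $U_j$ has $\delta=\delta_j:=\mu_j(A_j-B_j)+b$. Hence
\begin{align*}
Q:&\quad\alpha_j=B_j\:,&&\kappa_j=-A_j+\delta_j\:,\\
P:&\quad\alpha_j=A_j+B_j\:,&&\kappa_j=-2B_j+\textstyle\sum_{i\ne j}\delta_i\:.
\end{align*}
The conditions for $Q$ and $P$ are six equations, depending smoothly on $\lambda$, which for $\lambda=0$ read
$$(1-\mu_j)A_j+(1+\mu_j)B_j=2b\:,\qquad(1+\mu_j)A_j+(3-\mu_j)B_j=2a+2b\:.$$
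Adding them gives $A_j+2B_j=\sum_i\mu_i(A_i+2B_i)$, and $\sum\mu_i\ne1$. With the normalization $b=-3$, the system therefore reduces to
$$A_j=-2B_j\:,\qquad B_j=\frac{-6}{3\mu_j-1}\:,\qquad\sum_j\frac{2\mu_j}{3\mu_j-1}=1\:.$$
It is solved by $\mu_3=11/51$, $B=(-4,-4,17)$, $A=(8,8,-34)$. This solution is nondegenerate in the seven unknowns $(A,B,\mu_3)$, because $\mu/(3\mu-1)$ has nonzero derivative. So it continues to a solution of \rf{flux} for all small $\lambda$.

At $\lambda=0$ the squares become rectangles whose numbers alternate in sign. The numbers around the other faces are as follows, up to cyclic shift and reversal. Under each list are the vertices, in affine coordinates where the six directions are $(1,0)$, $(0,1)$, $(-1,1)$, $(-1,0)$, $(0,-1)$, $(1,-1)$.
$$\begin{array}{ll}
U_1,U_2:&-8,\ -10,\ 4,\ -1,\ -17,\ 11\\
&(0,0),(-8,0),(-8,-10),(-12,-6),(-11,-6),(-11,11)\\[1mm]
U_3:&34,\ -10,\ 4,\ 20,\ 4,\ -10\\
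&(0,0),(34,0),(34,-10),(30,-6),(10,-6),(10,-10)\\[1mm]
Q:&17,\ -1,\ -4,\ 20,\ -4,\ -1\\
&(0,0),(17,0),(17,-1),(21,-5),(1,-5),(1,-1)\\[1mm]
P:&8,\ 11,\ 17,\ 11,\ 8,\ -10,\ -4,\ -10,\ -34,\ -10,\ -4,\ -10\\
&(0,0),(8,0),(8,11),(-9,28),(-20,28),(-20,20),\\
&(-30,30),(-34,30),(-34,20),(0,-14),(10,-14),(10,-10)
\end{array}$$
All these polygons are simple. The rectangles and hexagons have four sign changes and run clockwise. The dodecagons have two sign changes and run counterclockwise. These properties persist for small $\lambda$.

To each polygon attach the plane region $F$ on its right, with the normal of $G$. This is the exterior for a dodecagon and the interior otherwise. Where $G$ has angle $\vartheta$, $F$ has angle $\pi-\vartheta$ at a sign change and $2\pi-\vartheta$ elsewhere.

Each vertex belongs to a rectangle, so exactly two of its three faces have a sign change there. Project along the position vector of the corresponding vertex of $W$. This preserves the orientations of the three planes, and the projected angles $\vartheta$ add up to $2\pi$. So the projected angles of the three regions add up to $4\pi-2\pi=2\pi$, and adjacent regions lie on opposite sides of their common edge. Thus the regions form a Lipschitz immersed sphere with four planar ends.

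In the plane of each $F$, put the origin at a vertex. The following lemma is proved in the Appendix.

\begin{lemma}\label{field}
For small $\lambda>0$, each region $F$ carries a continuous plane vector field $\chi$, with ${\rm div}\,\chi=\lambda$ weakly, which maps each edge affinely onto the corresponding edge of $G$. If $F$ is bounded, then $\chi(F)\subset G$. If $F$ is unbounded, there is $R$ independent of $\lambda$ such that $\chi(x)\in G$ for $|x|\le R$ and $\chi(x)=\lambda x/2$ for $|x|\ge R$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{counter}.} Cut each unbounded region off along the boundary of $(2/\lambda)G$. Attach there the other thirteen faces of a translate of $(2/\lambda)W$, and on them let $\chi$ be the homothety onto $W$. We obtain a polyhedral Lipschitz immersion $X$ of the sphere with a continuous anisotropic Gauss map $\chi$. On each face,
$$d\bigl[(\chi-(\lambda/2)X)\times dX\bigr]=({\rm div}\,\chi-\lambda)\,\nu\,d\Sigma=0\:,$$
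and the edges contribute nothing because $\chi$ is continuous. So \rf{camc} holds with $\Lambda=-\lambda$. The surface has vertices where three distinct planes meet and one face has a reflex angle, so it does not lie in any convex surface. \qed

\section{Appendix}
We prove Lemma \ref{field}. We look for a $C^1$ function $v$ and define $\chi$ by
\begin{equation}\label{stream}
(\chi-\lambda x/2)\wedge dx=dv\:.
\end{equation}
Then ${\rm div}\,\chi=\lambda$ holds automatically.

We first work near $\partial F$. Let $n_i$, $h_i$ and $\ell_i^*$ be the outer unit normal, the distance from the origin, and the length divided by $\sqrt2$, of the $i$-th edge of $G$. Move the line of the $i$-th edge of $F$ by $c_i(t)n_i$. This gives a region $F_t$ whose numbers $\ell_i(t)$ are affine in the $c_k(t)$. Choose the $c_i$ to solve
$$c_i'=\frac{h_i}{(1-t)\ell_i^*/\ell_i(t)-\lambda}\:,\qquad c_i(0)=0\:.$$
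For small $\lambda$, $c_i'$ has the sign of $\ell_i$, so every edge moves into $F$. The polygons $\partial F_t$, $0\le t<t_0$, therefore foliate a collar, with $t_0$ independent of $\lambda$.

On this collar let $\chi$ map each edge of $F_t$ affinely onto the corresponding edge of $(1-t)G$. This field is Lipschitz, takes values in $G$, and has divergence
$$(1-t)\ell_i^*/\ell_i(t)-h_i/c_i'=\lambda\:.$$
By \rf{flux}, the left side of \rf{stream} has no period around the collar, so it has a $C^1$ primitive $v^\lambda$. With suitable additive constants, $v^\lambda\to v^0$ in $C^1$ on compact subsets of the open collar as $\lambda\to0$.

Next we extend $v^0$ inward; from now on $F_t$ refers to $\lambda=0$. Fix $t_1\in(0,t_0)$, and put $F'=F_{t_1}$ and $G'=(1-t_1)G$. Measure lengths of oriented paths by $\|\tau\|:=\max_{\xi\in G'}\xi\wedge\tau$, and let $\varrho(x,x')$ be the least length of a path from $x$ to $x'$ in the closed region $F'$.

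The sign changes cut $\partial F'$ into chains. Run each chain in the direction of its vectors $d_i$, from a {\it source} to a {\it sink}. Since $dv^0(d_i)=\|d_i\|$, the increase of $v^0$ along any part of a chain equals the length of that part.

Each chain is shortest in its homotopy class. Indeed, among the shortest paths in the class take one of least Euclidean length. Straightening never increases $\|\cdot\|$-length, so this path is a local Euclidean geodesic of $F'$. A polygonal region has only one local geodesic in each homotopy class, and the chain is one because all its intermediate angles are reflex.

If $F'$ is bounded, it is simply connected, and each of its two sources is joined to each of its two sinks by a chain. If $F'$ is unbounded, there is one source and one sink. A shortest path between them is simple, hence homotopic to one of the two chains. In both cases
$$v^0(M)-v^0(m)=\varrho(m,M)$$
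for every source $m$ and sink $M$. Define on $F'$
$$\bar v(x):=\min\Bigl\{\max_{\partial F'}v^0\:,\ \min_m\bigl(v^0(m)+\varrho(m,x)\bigr)\Bigr\}.$$
Let $x$ lie on a chain ending at $M$. Following the chain shows that $\bar v(x)\le v^0(x)$. On the other hand, for every source $m$,
$$v^0(m)+\varrho(m,x)\ge v^0(M)-\varrho(x,M)\ge v^0(x)\:.$$
So $\bar v=v^0$ on $\partial F'$. Also $d\bar v(\tau)\le\|\tau\|$, which means that $d\bar v=\xi\wedge dx$ with $\xi\in G'$ almost everywhere. If $F'$ is unbounded, $\bar v$ is constant outside a compact set.

Extend $\bar v$ by $v^0$ over the rest of the collar, and mollify it to get $\bar v_\epsilon$. For small $\epsilon$, the field $\xi$ of $\bar v_\epsilon$ takes values in $(1-t_1/4)G$ on $F_{t_1/3}$. On the band between $\partial F_{t_1/3}$ and $\partial F_{2t_1/3}$, both $\bar v_\epsilon$ and $v^\lambda$ tend to $v^0$ in $C^1$. Let $\varphi$ be a smooth cutoff function, equal to one on $F_{2t_1/3}$ and zero outside $F_{t_1/3}$, and set
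$$v:=\varphi\,\bar v_\epsilon+(1-\varphi)\,v^\lambda\:.$$
For a fixed small $\epsilon$ and all small $\lambda$, the field $\chi$ defined by \rf{stream} has the required properties. \qed

\end{document}
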